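\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{The Barnes--Hut tree code for the Vlasov--Poisson system:\\ stability and mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an error estimate for the Barnes--Hut algorithm, applied with leapfrog time stepping to the three-dimensional Vlasov--Poisson system, in which the opening angle $\theta$ need not decrease with the number of particles or with the softening length. On any bounded time interval, all trajectories are accurate to order $\theta^{4-o(1)}$, up to the softening and time step errors, and they converge if and only if $\theta\to0$. The discontinuous tree force is controlled in the $\infty$-Wasserstein distance, once volume preservation has been turned into a density bound for the particles. For a fixed time step we also treat the code without softening.
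\end{abstract}

\noindent{\bf Keywords:} Tree codes, Vlasov--Poisson system, particle methods, Wasserstein distance, mean-field limits.

\noindent{\bf AMS:} Primary: 65M75, 35Q83; Secondary: 65M15, 70F10.

\section{Introduction}

This paper studies the tree code of Barnes and Hut \cite{BH86} as a particle approximation of the Vlasov--Poisson system. We ask whether the computed trajectories stay accurate when the number $N$ of particles grows while the opening angle, which fixes the precision of the force summation, is kept constant, as it is in practice.

The passage from particles to Vlasov equations goes back to Braun--Hepp \cite{BrH} and Dobrushin \cite{Dob} for smooth forces, and the convergence of particle methods for Vlasov--Poisson to \cite{CR,GV}. For independent initial data in three dimensions, the limit is known on arbitrary time intervals when the Coulomb force is softened at a length $\eps$ which is a suitable negative power of $N$, see \cite{HJ,Laz,LP,FP}. The softening has recently been removed by Duerinckx--Jabin \cite{DJ} in two dimensions, and by He--Lin \cite{HL1,HL2} in three dimensions for short times. In all these mean-field results the sum over pairs of particles is computed exactly.

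Large simulations do not compute this sum. A tree code replaces the particles in a cube by their centre of mass whenever the cube is seen under an angle smaller than $\theta$. For a roughly uniform configuration, this reduces the cost from $N^2$ to $\theta^{-3}N\log N$, and the method underlies widely used codes such as \cite{Spr}. The error of one force evaluation has been studied at length, both numerically and through a priori bounds \cite{Her,BH89,SW}; the standard bound is of order $\theta^2$. This does not give convergence of the dynamics. Stability for Vlasov--Poisson relies on a bound for the spatial density \cite{Loe}, and in \cite{HJ,Laz,LP} the particles inherit it by staying within distance $\eps$ of the exact characteristics. Treating the tree as a perturbation therefore requires a force error below $\eps$. One must then tie $\theta$ to a power of $\eps$, or use expansions of growing order as in \cite{GrR}. At fixed $\theta$ the particles move much further than $\eps$ from the characteristics, in a field which is discontinuous and depends on the particles themselves. We know of no earlier error estimate for the dynamics in this regime.

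We consider, with either sign,
\begin{equation}\label{e-vp}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv,\qquad K(x)=\pm\frac{x}{|x|^3},
\end{equation}
with a probability density $f_0\in C_c^\infty(\R^6)$ as initial datum. The solution is global, smooth and compactly supported at each time \cite{Pf,LiP}. Fix $T>0$ and a half-open cube $\cR$, of side $\Lambda$, which contains the closed unit neighbourhood of $\operatorname{supp}\rho(t)$ for all $t\in[0,T]$. The \emph{cells} are the translates of $\cR$ that tile $\R^3$, together with all their dyadic subcubes. The softened kernel is $K_\eps(x)=\pm x(|x|^2+\eps^2)^{-3/2}$.

\begin{definition}
Let $\theta\in(0,1/4]$, $\eps\ge0$, and let $\nu$ be a probability measure on $\R^3$. For a cell $Q$, denote by $s_Q$ its side, by $m_Q=\nu(Q)$ its mass and, if $m_Q>0$, by $c_Q$ its centre of mass. The cell is \emph{admissible} for $x$ if $m_Q>0$ and $s_Q<\theta|x-c_Q|$. With $\cA(x)$ the family of maximal admissible cells, the \emph{tree force} is
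\[
F_\eps[\nu](x)=\sum_{Q\in\cA(x)}m_Q\,K_\eps(x-c_Q).
\]
\end{definition}

For an empirical measure this is the Barnes--Hut force. Indeed, the algorithm stops at cells holding one particle, and subdividing these further does not change the sum.

Let $z_i=(X_i^0,V_i^0)$, $i=1,\dots,N$, be independent with law $f_0$. With $\tau=T/M$ and $t_n=n\tau$, the particles follow the leapfrog scheme
\begin{equation}\label{e-scheme}
V_i^{n+\frac12}=V_i^n+\tfrac\tau2F^n(X_i^n),\quad
X_i^{n+1}=X_i^n+\tau V_i^{n+\frac12},\quad
V_i^{n+1}=V_i^{n+\frac12}+\tfrac\tau2F^{n+1}(X_i^{n+1}),
\end{equation}
where $F^n=F_\eps[\rho_N^n]$ and $\rho_N^n=\frac1N\sum_i\delta_{X_i^n}$. Let $y(t,z)$ solve $\ddot y=E(t,y)$ with $(y,\dot y)(0)=z$, put $Y_i(t)=y(t,z_i)$, and define
\[
\err_i=\max_{0\le n\le M}\big(|X_i^n-Y_i(t_n)|+|V_i^n-\dot Y_i(t_n)|\big).
\]
Our main theorem bounds the errors of all the particles at once.

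\begin{theorem}\label{t-main}
There exist $\gamma_0,C_0>0$, depending only on $f_0,T,\cR$, with the following property. If $\theta,\eps,\tau>0$ satisfy
\begin{equation}\label{e-cond}
\gamma:=\theta^4+\eps^2+\tau^2\le\gamma_0,\qquad N\eps^{11}\theta^5\tau^3\ge1,
\end{equation}
then, on an event of probability at least $1-\exp(-N^{1/6})$,
\[
\max_{1\le i\le N}\err_i\le\Gamma(\gamma):=\gamma\exp\Big(C_0\sqrt{\log(1/\gamma)}\Big).
\]
\end{theorem}

The proof is in Section \ref{s-main}. Since $\Gamma(\gamma)=\gamma^{1-o(1)}$, the code is almost fourth order in $\theta$, although it uses monopoles only. Behind this is the familiar fact that a uniform cube has no quadrupole moment.

The next result shows that the error due to $\theta$ never averages out, whatever the datum.

\begin{theorem}\label{t-lower}
For every $\theta_1>0$ there exists $c>0$ such that, if \eqref{e-cond} holds with $\theta\ge\theta_1$ and $\eps,\tau\le c$, then $\max_i\err_i\ge c$ on the event of Theorem \ref{t-main}.
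\end{theorem}

Hence, when $\eps,\tau\to0$ under \eqref{e-cond}, the maximal error tends to zero in probability if and only if $\theta\to0$, however slowly.

The second condition in \eqref{e-cond} is a real restriction. It allows at best $\eps\approx N^{-1/11}$, a softening much larger than that used in simulations or reached for exact summation. We also do not prove that the exponent $4$ is optimal. For a fixed time step, the restriction on $\eps$ can be dropped, at the price of a vanishing fraction of the particles.

\begin{theorem}\label{t-nosoft}
Fix $\theta,\tau>0$ with $\theta^4+\tau^2<\gamma_0$, and let $\eps=\eps_N\ge0$ be any sequence tending to $0$, for instance $\eps_N=0$. Then, for every $a>0$,
\[
\lim_{N\to\infty}\mathbb P\big(\err_1>\Gamma(\theta^4+\tau^2)+a\big)=0.
\]
\end{theorem}

The paper is organized as follows. Section \ref{s-prelim} collects elementary facts on the tree, on the $\infty$-Wasserstein distance and on the leapfrog scheme. In Section \ref{s-force} we estimate the tree force of a measure which is close to $\rho(t)$ and has bounded density down to the scale $\eps$. In Section \ref{s-particles} we show that the particles keep such a density bound, and we prove the three theorems.

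\section{Trees, Wasserstein distance and leapfrog flows}\label{s-prelim}

We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $f_0,T,\cR$. Let $V_0$ be the largest speed in $\operatorname{supp}f_0$, and set
\[
B=1+\sup_{[0,T]\times\R^3}|E|,\qquad A=1+\tfrac{4\pi}{3}(V_0+BT)^3\|f_0\|_\infty .
\]
In particular $\rho\le A$. We use the bounds
\begin{equation}\label{e-kernel}
|\nabla^kK_\eps(x)|\lesssim(|x|+\eps)^{-2-k}\ \ (k\le4),\qquad
|\Delta K_\eps(x)|\lesssim\eps^2(|x|+\eps)^{-6},\qquad
|\nabla^2K_\eps(x)|\lesssim|x|\,\eps^{-5}.
\end{equation}
The second follows from $K_\eps=K*\varphi_\eps$, where $\varphi_\eps=\frac{3\eps^2}{4\pi}(|x|^2+\eps^2)^{-5/2}$. The third holds because $K_\eps$ is odd.

\subsection{Geometry of the tree}

The cells of $\cA(x)$ are disjoint, do not contain $x$, and cover $\nu$-almost all of $\R^3\setminus\{x\}$.

\begin{lemma}\label{l-geom}
Let $m_Q>0$ and $y\in\overline Q$. If $Q$ is admissible for $x$, then
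\[
\tfrac12|x-c_Q|\le|x-y|\le\tfrac32|x-c_Q|,\qquad |x-y|\ge \frac{s_Q}{2\theta}.
\]
If $Q$ has a parent which is not admissible for $x$, then $|x-y|\le3s_Q/\theta$.
\end{lemma}
\begin{proof}
In the first case, $|y-c_Q|\le\sqrt3s_Q\le\frac12|x-c_Q|$. In the second, the centre of mass of the parent is within $2s_Q/\theta$ of $x$ and within $2\sqrt3s_Q\le s_Q/\theta$ of $y$.
\end{proof}

For $s\le\Lambda$, let $F^s_\eps[\nu]$ be the part of the tree force due to cells with $s_Q\ge s$. Lemma \ref{l-geom} gives
\begin{equation}\label{e-tail}
|F_\eps[\nu](x)|\lesssim\int_{y\ne x}\frac{d\nu(y)}{|x-y|^2},\qquad
|F_\eps[\nu](x)-F^s_\eps[\nu](x)|\lesssim\int_{0<|x-y|\le3s/\theta}\frac{d\nu(y)}{(|x-y|+\eps)^2}.
\end{equation}

\begin{definition}
For $\eps>0$, a probability measure $\nu$ is \emph{$\eps$-regular} if $\nu(B(x,r))\le10^3A\,r^3$ for all $x\in\R^3$ and $r\ge\eps$.
\end{definition}

Let $\nu$ be $\eps$-regular, fix $x$, and put $r_y=|x-y|+\eps$. By the layer cake formula, every non-increasing $h\ge0$ satisfies
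\begin{equation}\label{e-layer}
\int h(r_y)\,d\nu(y)\lesssim h(\eps)\eps^3+\int_\eps^\infty h(r)r^2\,dr.
\end{equation}
For $\eps\le\frac14$ and $0\le w\le\frac12$ it follows that
\begin{equation}\label{e-int}
\int_{|x-y|\le r}\frac{d\nu}{r_y^2}\lesssim r+\eps,\qquad
\int\frac{d\nu}{r_y^2}\lesssim1,\qquad
\int\frac{d\nu}{(r_y+w)^3}\lesssim\log\frac1{w+\eps},\qquad
\int\frac{d\nu}{r_y^4}\lesssim\frac1\eps .
\end{equation}

\subsection{The $\infty$-Wasserstein distance and the moments of a cell}

For compactly supported probability measures, $W_\infty(\nu,\bar\nu)\le w$ means that they have a coupling concentrated on $\{|y-\bar y|\le w\}$, see \cite{CDJ}. A \emph{box} is a product of intervals. We say that $\bar\nu$ has \emph{discrepancy at most $\kappa$} from $\rho$ if $|\bar\nu(P)-\rho(P)|\le\kappa$ for every box $P$.

The moments of a cell are integrals of discontinuous functions. Goatin and Rossi \cite{GR} proved that, on the line, the integral of a $BV$ function is Lipschitz for $W_\infty$ as soon as one of the two measures has a bounded density. We need the following version of their estimate for cubes.

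\begin{lemma}\label{l-bv}
Let $\rho\le A$ be a probability density, let $\bar\nu$ have discrepancy at most $\kappa$ from $\rho$, and let $W_\infty(\nu,\bar\nu)\le w$. If $Q$ is a cube with centre $o$ and side $s\ge w$, then
\[
\Big|\int_Q(y-o)^{\otimes k}\,d(\nu-\rho)(y)\Big|\lesssim s^k(ws^2+\kappa),\qquad k=0,1,2,3.
\]
\end{lemma}
\begin{proof}
On $Q$, each component of $(y-o)^{\otimes k}$ is a product of monomials in one variable. It is thus a superposition of indicators of boxes, with total weight $\lesssim s^k$, and its integral against $\bar\nu-\rho$ is $\lesssim s^k\kappa$.

Now couple $\nu$ and $\bar\nu$. If both $y$ and $\bar y$ lie in $Q$, the two integrands differ by $\lesssim ws^{k-1}$, and $\bar\nu(Q)\le As^3+\kappa$. If exactly one of them lies in $Q$, then $\bar y$ belongs to a layer of thickness $2w$ around $\partial Q$. This layer is a difference of two boxes, so its $\bar\nu$-mass is $\lesssim ws^2+\kappa$.
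\end{proof}

\subsection{The leapfrog scheme in a prescribed field}

Given Borel vector fields $G^0,G^1,\dots$, let $(x^n,v^n)(z)$ be defined by \eqref{e-scheme} with $G^n$ in place of $F^n$ and initial point $z$. With $\omega_0=\frac12$ and $\omega_k=1$ for $k\ge1$,
\begin{equation}\label{e-trap}
x^n=x^0+t_nv^0+\tau\sum_{k<n}\omega_k(t_n-t_k)G^k(x^k),\qquad
v^n=v^0+\frac\tau2\sum_{k<n}\big(G^k(x^k)+G^{k+1}(x^{k+1})\big).
\end{equation}
These are trapezoidal rules. Hence the exact characteristics issued from $\operatorname{supp}f_0$ satisfy \eqref{e-trap} with $G^k=E(t_k,\cdot)$, up to errors $O(\tau^2)$. We set $v^{-1/2}=v^0$.

\begin{lemma}\label{l-liouville}
Let $z$ have law $f_0$ and $n\le M$. If $G^0,\dots,G^{n-1}$ are bounded, then $x^n(z)$ has a bounded, compactly supported density. If they are bounded by $B$, this density is at most $A$.
\end{lemma}
\begin{proof}
The map $z\mapsto(x^n,v^{n-1/2})$ is a composition of shears, so it preserves the Lebesgue measure, with no regularity required of the fields. The density of $(x^n,v^{n-1/2})$ is therefore at most $\|f_0\|_\infty$. Integrate it over the velocities, which satisfy $|v^{n-1/2}|\le V_0+T\max_k\|G^k\|_\infty$.
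\end{proof}

As in \cite{LP}, we exploit the fact that, for a second order equation, only the square root of the Lipschitz constant enters the growth rate.

\begin{lemma}\label{l-gronwall}
If $0\le e_n\le a+L\tau\sum_{k<n}(t_n-t_k)e_k$ for $n\le m$, with $L>0$, then $e_n\le2a\,e^{\sqrt{2L}\,t_n}$ for $n\le m$.
\end{lemma}
\begin{proof}
With $\mu=\sqrt{2L}$ we have $\tau^2\sum_{j\ge1}je^{-\mu j\tau}=\tau^2/(2\sinh(\mu\tau/2))^2\le1/(2L)$. The claim follows by induction.
\end{proof}

\section{Estimates for the tree force}\label{s-force}

The main aim of this section is the following estimate, which expresses both consistency and stability.

\begin{proposition}\label{p-force}
Let $\rho=\rho(t,\cdot)$ and $E=E(t,\cdot)$ for some $t\in[0,T]$, and assume:
\begin{framed}
\noindent{\bf (H)} The parameters satisfy $0<\theta,\eps\le\frac14$, $0<w\le\frac12$ and $\kappa\le\theta\eps^4$. The probability measures $\nu,\bar\nu$ are concentrated on $\cR$, $\nu$ is $\eps$-regular, and $W_\infty(\nu,\bar\nu)\le w$. The measure $\bar\nu$ has discrepancy at most $\kappa$ from $\rho$, and $|K_\eps*(\bar\nu-\rho)|\le\kappa\eps^{-2}$ on $\cR$.
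\end{framed}
Then
\[
\sup_{x\in\cR}|F_\eps[\nu](x)-E(x)|\lesssim w\log\frac1w+\theta^4+\eps^2\log\frac1\eps .
\]
\end{proposition}

We first study a single cell, and then sum over the tree in Section \ref{s-proofforce}. Section \ref{s-jumps} describes the tree force of a density, which is needed for Theorems \ref{t-lower} and \ref{t-nosoft}.

\subsection{The error made on one cell}

Fix $x\in\cR$ and $Q\in\cA(x)$. Write $s=s_Q$, $m=m_Q$, $d=s/\theta$, $\psi(y)=K_\eps(x-y)$, and
\[
\mathcal E_Q=m\,\psi(c_Q)-\int_Q\psi\,d\nu .
\]
The cell $\cR$ is not admissible for $x$. Lemma \ref{l-geom} thus gives $d/2\le|x-y|\le3d$ on $\overline Q$. In particular $d\lesssim1$, and $\cA(x)$ contains $\lesssim\theta^{-3}$ cells of any given side.

\begin{lemma}\label{l-cell}
Assume {\bf (H)}. Then $|\mathcal E_Q|\lesssim ms^2(d+\eps)^{-4}$. If $s\ge w$, we also have
\begin{equation}\label{e-cell}
|\mathcal E_Q|\lesssim\frac{m(s^2\eps^2+s^4)}{(d+\eps)^6}+\frac{s^7}{(d+\eps)^5}+\frac{s^2(ws^2+\kappa)}{(d+\eps)^4}.
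\end{equation}
\end{lemma}
\begin{proof}
The first bound is Taylor's formula at $c_Q$, since affine functions produce no error.

For the second, let $o$ be the centre of $Q$, put $D=ws^2+\kappa$, and set $S_k=\int_Q(y-o)^{\otimes k}d\nu$. Let $\bar S_k$ be the same moments for $\rho$. Expanding $\rho$ at $o$ and using the symmetry of the cube,
\begin{gather*}
\bar S_0=s^3\rho(o)+O(s^5),\qquad |\bar S_1|\lesssim s^5\big(|\nabla\rho(o)|+s\big),\\
\bar S_2=\tfrac{s^2}{12}\bar S_0\,\mathrm{Id}+O(s^7),\qquad \bar S_3=O(s^7).
\end{gather*}
By Lemma \ref{l-bv}, $|S_k-\bar S_k|\lesssim s^kD$. Therefore
\begin{equation}\label{e-mom}
S_2=\tfrac{ms^2}{12}\,\mathrm{Id}+O(s^7+s^2D),\qquad S_3=O(s^7+s^3D).
\end{equation}
Let $b=c_Q-o=S_1/m$, so that $|b|\le s$. Since $\rho\ge0$ has bounded second derivatives, $|\nabla\rho|\lesssim\sqrt\rho$. Hence
\begin{align}
m|b|^2=2b\cdot S_1-S_0|b|^2&\le2b\cdot\bar S_1-\bar S_0|b|^2+Cs^2D\notag\\
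&\le Cs^5|b|\sqrt{\rho(o)}-s^3\rho(o)|b|^2+C(s^7+s^2D)\lesssim s^7+s^2D.\label{e-com}
\end{align}
Now expand $\psi$ at $o$ up to third order:
\[
\mathcal E_Q=\tfrac12\nabla^2\psi(o):(m\,b^{\otimes2}-S_2)+\tfrac16\nabla^3\psi(o):(m\,b^{\otimes3}-S_3)+O\Big(ms^4\sup_Q|\nabla^4\psi|\Big).
\]
The isotropic part of $S_2$ only involves $\Delta\psi(o)$. Inserting \eqref{e-kernel}, \eqref{e-mom} and \eqref{e-com}, and using $s\le d+\eps\lesssim1$, we obtain \eqref{e-cell}.
\end{proof}

\subsection{Proof of Proposition \ref{p-force}}\label{s-proofforce}

Since $K_\eps(0)=0$, we have
\[
F_\eps[\nu](x)-E(x)=\sum_{Q\in\cA(x)}\mathcal E_Q+K_\eps*(\nu-\bar\nu)(x)+K_\eps*(\bar\nu-\rho)(x)+(E*\varphi_\eps-E)(x).
\]
The third term is at most $\eps^2$ by {\bf (H)}. The function $\varphi_\eps$ is even, and $E$ is bounded together with its second derivatives. So the fourth term is $\lesssim\int\min(|y|^2,1)\varphi_\eps\,dy\lesssim\eps^2\log(1/\eps)$.

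For the second term, note that $\bar\nu$ is $\eps$-regular too, because $\kappa\le\eps^3$. Consider coupled points $y,\bar y$. If $r_{\bar y}\ge4w$, then
\[
|K_\eps(x-y)-K_\eps(x-\bar y)|\lesssim w\,(r_{\bar y}+w)^{-3}.
\]
Otherwise $r_y,r_{\bar y}\le5w$, which forces $\eps\le5w$, and we bound the two kernels separately. By \eqref{e-int}, the second term is $\lesssim w\log(1/w)$.

It remains to sum the $\mathcal E_Q$. For cells with $s<w$, we use the first bound of Lemma \ref{l-cell} and \eqref{e-layer} with $h(r)=\min(w,\theta r)^2r^{-4}$. Their total contribution is $\lesssim\theta w$. For cells with $s\ge w$, we use \eqref{e-cell} with $s=\theta d$. The first term there sums to at most
\[
C\theta^2\eps^2\int\frac{d\nu}{r_y^4}+C\theta^4\int\frac{d\nu}{r_y^2}\lesssim\theta^2\eps+\theta^4\lesssim\theta^4+\eps^2 .
\]
For each of the $\lesssim\log(1/w)$ possible sides there are $\lesssim\theta^{-3}$ cells, on which the other two terms add up to
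\[
\lesssim\theta^4d^2+\theta w+\frac\kappa\theta\,\frac{d^2}{(d+\eps)^4}.
\]
The values of $d$ form a geometric sequence and $d\lesssim1$. The sum over the sides is therefore $\lesssim\theta^4+w\log(1/w)+\kappa\theta^{-1}\eps^{-2}$, and $\kappa\theta^{-1}\eps^{-2}\le\eps^2$. \qed

\subsection{The tree force of a density}\label{s-jumps}

In this subsection $\nu$ has a bounded, compactly supported density. By \eqref{e-tail}, $F_0[\nu]$ is bounded and $|F_0[\nu]-F_0^s[\nu]|\le C(\nu)s/\theta$. We denote by $\mathcal S(\nu)$ the union of the spheres $\{|x-c_Q|=s_Q/\theta\}$ over all cells with $m_Q>0$. It is a Lebesgue null set.

\begin{lemma}\label{l-cont}
Let $\nu_j\rightharpoonup\nu$ be probability measures, and let $\theta_j\to\theta>0$, $\eps_j\to0$ and $x_j\to x\notin\mathcal S(\nu)$. Then $F^s_{\eps_j}[\nu_j](x_j)\to F_0^s[\nu](x)$ for every $s\in(0,\Lambda]$, where the left-hand side is computed with the angle $\theta_j$.
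\end{lemma}
\begin{proof}
Only finitely many cells of side at least $s$ have positive $\nu$-mass, and this family contains the ancestors of its members. For such cells the masses and the centres of mass converge, and admissibility is eventually the same as in the limit. The other cells of side at least $s$ have total $\nu_j$-mass tending to zero. When admissible, each of them contributes at most $\nu_j(Q)/s^2$.
\end{proof}

\begin{lemma}\label{l-jump}
Suppose that the density of $\nu$ is positive on an open ball $U$. Then $F_0[\nu]$ does not agree almost everywhere in $U$ with a continuous function.
\end{lemma}
\begin{proof}
Choose a cell $Q$ so small that $B(c_Q,2s_Q/\theta)\subset U$, and let $S$ be the sphere of radius $s_Q/\theta$ around $c_Q$. Since $\sqrt3<1/(2\theta)$, for $x$ near $S$ no ancestor of $Q$ is admissible, while its eight children $Q'$ are. Across $S$, the contribution of $Q$ thus jumps by
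\[
J(x)=m_QK(x-c_Q)-\sum_{Q'}m_{Q'}K(x-c_{Q'}).
\]
The sphere of any other cell has a different centre or a different radius. So almost every $x_0\in S$ lies on no other sphere, and at such a point $F_0^s[\nu]$ jumps by $J(x_0)$ for all $s\le s_Q/2$.

Suppose that $F_0[\nu]$ agrees almost everywhere in $U$ with a continuous function. Letting $s\to0$ gives $J(x_0)=0$, so $J=0$ on $S$. The components of $J$ are harmonic away from nine points inside $S$, and they vanish at infinity. By the maximum principle and analytic continuation, $J\equiv0$. But the eight points $c_{Q'}$ are distinct, so $J$ has a pole, a contradiction.
\end{proof}

\section{The particle system: density bound and mean-field limit}\label{s-particles}

We now return to \eqref{e-scheme}. Under \eqref{e-cond} we have $N\ge\gamma_0^{-11/2}$. By decreasing $\gamma_0$, we may therefore assume that $N$ is large and that $\theta,\eps,\tau\le1/4$.

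\subsection{Preservation of the density bound}

Lemma \ref{l-liouville} does not apply to the particles, because their field depends on them. We compare them instead with the flows of a finite family of prescribed fields, which is small enough for a union bound. A finite family of test paths plays a related role in \cite{HL1}. Here the fields are discontinuous, and the comparison fails for the particles that meet a thin layer around the jumps. We show that there are too few of these to fill a ball of radius $\eps$.

\begin{proposition}\label{p-density}
Assume \eqref{e-cond}. There is an event of probability at least $1-\exp(-N^{1/2})$ on which the following holds for every $n\le M$. If, for all $k<n$, the measure $\rho_N^k$ is $\eps$-regular and concentrated on $\cR$, and $|F^k(X_i^k)|\le B$ for all $i$, then $\rho_N^n$ is $\eps$-regular.
\end{proposition}

\begin{proof}
Let $s$ be the largest side of a cell such that $s\le N^{-1/100}\eps^{5/2}\theta^{3/2}\tau^{1/2}$, and set
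\[
\eta=\frac{s^3}{\theta\eps^2},\qquad\delta=N^{1/100}\eta .
\]
By \eqref{e-cond}, $\eps^{21/2}\theta^{9/2}\tau^{5/2}\ge(\eps^{11}\theta^5\tau^3)^{21/22}\ge N^{-21/22}$. Since $\frac{21}{22}+\frac3{100}<0.985$, we have for $N$ large
\begin{equation}\label{e-scales}
\frac{Ms^{-3}}{N\eps^3}\lesssim N^{-0.015},\qquad
\frac{M\delta}{\theta^2s}\lesssim N^{-1/100}\eps^3,\qquad
N^{-1}\le\eta\le\delta\le s\le\frac{\theta\eps}{4}.
\end{equation}

\medskip\noindent{\bf Step 1. A finite family of fields.}
A \emph{table} assigns to each cell $Q\subset\cR$ with $s_Q\ge s$ a mass $m_Q\in\{0,\frac1N,\dots,1\}$ and a point $\tilde c_Q\in N^{-2}\mathbb Z^3$ within distance $1$ of $\cR$. There are at most $\exp(Cs^{-3}\log N)$ tables.

Given a table and a point $x$, call a cell admissible if $m_Q>0$ and either $s_Q<\theta|x-\tilde c_Q|$ or $s_Q=s$. Let $\tilde G(x)$ be the sum of $m_QK_\eps(x-\tilde c_Q)$ over the maximal admissible cells, and let $G(x)$ be the projection of $\tilde G(x)$ onto the closed ball of radius $B$. We also associate with the table the set
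\[
\Sigma=\bigcup_{m_Q>0,\ s_Q>s}\big\{x:\ \big||x-\tilde c_Q|-s_Q/\theta\big|\le2\delta\big\}.
\]
There are $\lesssim\sigma^{-3}$ cells of side $\sigma$ in $\cR$, so
\[
|\Sigma|\lesssim\sum_{\sigma>s}\sigma^{-3}(\sigma/\theta)^2\delta\lesssim\frac{\delta}{\theta^2s}.
\]

\medskip\noindent{\bf Step 2. The event.}
Fix $n\le M$ and $n$ tables, with fields $G^k$ and sets $\Sigma^k$ for $k<n$. Let $x^k(z)$ be the corresponding leapfrog flow. By Lemma \ref{l-liouville}, $x^n(z_i)$ falls in a given cube of the grid $\eps\mathbb Z^3$ with probability at most $A\eps^3$. By the same lemma and \eqref{e-scales}, the probability that $x^k(z_i)\in\Sigma^k$ for some $k<n$ is also at most $A\eps^3$.

The $z_i$ are independent. By Chernoff's bound, each of these events occurs for at most $3AN\eps^3$ indices $i$, except with probability $\exp(-AN\eps^3)$. Only $\lesssim\eps^{-3}$ cubes can be reached, and by \eqref{e-scales} there are at most $\exp(N^{0.99}\eps^3)$ sequences of tables. As $N\eps^3\ge N^{8/11}$, all these bounds hold simultaneously with probability at least $1-\exp(-N^{1/2})$. We work on this event.

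\medskip\noindent{\bf Step 3. Approximation of the actual force.}
Assume the hypotheses of the proposition. For $k<n$, form the table of $\rho_N^k$ by keeping the masses and rounding the centres of mass to the nearest points of $N^{-2}\mathbb Z^3$. We claim that, for every particle position $x=X_i^k$,
\begin{equation}\label{e-shadow}
|F^k(x)-G^k(x')|\lesssim|x-x'|\log N+\eta\qquad\text{if }|x-x'|\le\delta\text{ and }x'\notin\Sigma^k.
\end{equation}

Let $\cA_s$ consist of the cells of $\cA(x)$ of side larger than $s$, together with the cells of side $s$ and positive mass which are not contained in them. Put $\hat F=\sum_{Q\in\cA_s}m_QK_\eps(x-c_Q)$.

By Lemma \ref{l-geom}, the cells of side $s$ in $\cA_s$ lie within distance $3s/\theta<\eps$ of $x$. Their total mass is thus $\lesssim\eps^3$, and on them $|\nabla^2K_\eps(x-\cdot)|\lesssim s\theta^{-1}\eps^{-5}$ by \eqref{e-kernel}. The contribution of such a cell $Q$ to $F^k(x)$ is the integral of $K_\eps(x-\cdot)$ against a measure on $\overline Q$ with mass $m_Q$ and barycentre $c_Q$. Taylor's formula gives
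\[
|F^k(x)-\hat F|\lesssim\eps^3\cdot s^2\cdot s\theta^{-1}\eps^{-5}=\eta .
\]

Next, $|x-c_Q|$ and $|x'-\tilde c_Q|$ differ by at most $2\delta$. Since $x'\notin\Sigma^k$, the sum defining $\tilde G^k(x')$ runs over the same family $\cA_s$. For $y\in Q\in\cA_s$ we have $r_y\lesssim|x-c_Q|+\eps$, and $2\delta\le\eps/2$. Hence \eqref{e-kernel} and \eqref{e-int} yield
\[
|\hat F-\tilde G^k(x')|\lesssim\big(|x-x'|+N^{-2}\big)\int\frac{d\rho_N^k}{r_y^3}\lesssim|x-x'|\log N+\eta .
\]
Finally, $|F^k(x)|\le B$, so projecting $\tilde G^k(x')$ does not increase its distance from $F^k(x)$. This proves \eqref{e-shadow}.

\medskip\noindent{\bf Step 4. Counting.}
Consider the flow $x^k$ of the tables chosen in Step 3, and an index $i$ such that $x^k(z_i)\notin\Sigma^k$ for all $k<n$. Put $e_k=|X_i^k-x^k(z_i)|$, so that $e_0=0$. If $m\le n$ and $e_k\le\delta$ for all $k<m$, then \eqref{e-trap}, \eqref{e-shadow} and Lemma \ref{l-gronwall} give
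\[
e_m\le C\eta\exp\big(C\sqrt{\log N}\big)\le\delta .
\]
By induction, $e_n\le\delta\le\eps$.

By Step 2, at most $3AN\eps^3$ indices are excluded from this argument. If $r\ge\eps$ and one of the other particles has $X_i^n\in B(x,r)$, then $x^n(z_i)\in B(x,2r)$. This ball meets at most $(6r/\eps)^3$ cubes of the grid. Using Step 2 again,
\[
\rho_N^n(B(x,r))\le3A\eps^3\big(1+(6r/\eps)^3\big)\le10^3A\,r^3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}\label{s-main}

\noindent{\bf Step 1. Sampling.}
Set $\kappa=N^{-2/5}$ and $\bar\rho_N^n=\frac1N\sum_i\delta_{Y_i(t_n)}$. By \eqref{e-cond}, $\theta\eps^4\ge N^{-4/11}\ge\kappa$ and $M\lesssim N^{1/3}$. We require that:
\begin{itemize}
\item for each $n\le M$, the measure $\bar\rho_N^n$ has discrepancy at most $\kappa$ from $\rho(t_n)$, and $\frac1N\sum_i\delta_{z_i}$ has discrepancy at most $\kappa$ from $f_0$;
\item for each $n\le M$, $|K_\eps*(\bar\rho_N^n-\rho(t_n))|\le\kappa\eps^{-2}$ on $\cR$.
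\end{itemize}
The points $Y_i(t_n)$ are independent with law $\rho(t_n)$. The first requirement follows from the Vapnik--Chervonenkis inequality \cite{VC}: for boxes in dimension at most $6$, the discrepancy exceeds $\kappa$ with probability at most $8(N+1)^{12}e^{-N\kappa^2/32}$. The second follows from Hoeffding's inequality on a grid of mesh $1/N$, since $|K_\eps|\le\eps^{-2}$ and $|\nabla K_\eps|\lesssim\eps^{-3}$. The total probability of failure is at most $N^C\exp(-N^{1/5}/C)$.

Let $\Omega$ be the event on which these requirements and the conclusion of Proposition \ref{p-density} hold. For $N$ large, $\mathbb P(\Omega)\ge1-\exp(-N^{1/6})$. We work on $\Omega$.

\medskip\noindent{\bf Step 2. Positions.}
Put $\ell=\log(1/\gamma)$ and $e_n=\max_i|X_i^n-Y_i(t_n)|$. Suppose that $\rho_N^k$ is $\eps$-regular and $e_k\le1/4$. Then the particles lie in $\cR$ and $W_\infty(\rho_N^k,\bar\rho_N^k)\le e_k$. Proposition \ref{p-force}, with $w=e_k+\gamma$, and the Lipschitz continuity of $E$ give
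\begin{equation}\label{e-step}
|F^k(X_i^k)-E(t_k,Y_i(t_k))|\le C_1\ell\,(e_k+\gamma)\qquad\text{for all }i.
\end{equation}
Here we used $\log(1/w)\le\ell$ and $\eps^2\log(1/\eps)\lesssim\gamma\ell$.

If \eqref{e-step} holds for all $k<n$, then \eqref{e-trap} shows that, for $m\le n$,
\[
e_m\le C_2\gamma\ell+C_1\ell\,\tau\sum_{k<m}(t_m-t_k)e_k .
\]
By Lemma \ref{l-gronwall}, $e_n\le W:=2C_2\gamma\ell\exp(T\sqrt{2C_1\ell})$. The constants $C_1,C_2$ depend only on $f_0,T,\cR$. We may therefore choose $\gamma_0$ so small that $W\le1/4$ and $C_1\ell(W+\gamma)\le1$.

We now prove by induction on $n\le M$ that $e_n\le W$ and that $\rho_N^n$ is $\eps$-regular. Assume this for all $k<n$, which is an empty assumption if $n=0$. Then \eqref{e-step} holds for $k<n$, and so $e_n\le W$. Moreover, \eqref{e-step} gives $|F^k(X_i^k)|\le B$ for $k<n$. By Proposition \ref{p-density}, $\rho_N^n$ is $\eps$-regular.

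\medskip\noindent{\bf Step 3. Velocities.}
Now \eqref{e-step} holds for all $k\le M$. The second formula in \eqref{e-trap} gives $|V_i^n-\dot Y_i(t_n)|\lesssim\ell(W+\gamma)$. Constants and powers of $\ell$ are absorbed in $\exp(C_0\sqrt\ell)$ for $C_0$ large, and the theorem follows. \qed

\begin{remark}\label{r-omega}
The proof also shows that, on $\Omega$, all the measures $\rho_N^n$ are $\eps$-regular and $|F^n(X_i^n)|\le B$ for all $i,n$.
\end{remark}

\subsection{Proof of Theorem \ref{t-lower}}

Suppose that the statement fails. Then there is a sequence of parameters satisfying \eqref{e-cond}, and of outcomes in the corresponding events $\Omega$, along which $\eps,\tau\to0$, $\max_i\err_i\to0$, and the angles converge to some $\theta\ge\theta_1$. Necessarily $N\to\infty$.

For $t\in[0,T]$, let $n(t)=\lfloor t/\tau\rfloor$. By the definition of $\Omega$, $\rho_N^{n(t)}\rightharpoonup\rho(t)$. For each $t$, the set $\mathcal S(\rho(t))$ is null and $y(t,\cdot)$ maps $f_0$ to $\rho(t)$. By Fubini's theorem, $f_0$-almost every $z$ therefore satisfies $y(t,z)\notin\mathcal S(\rho(t))$ for almost every $t$.

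Fix such a $z$ with $f_0(z)>0$. The discrepancy of the initial sample tends to zero, so we can choose indices $i$ with $z_i\to z$. Then $X_i^{n(t)}\to y(t,z)$. By Remark \ref{r-omega}, \eqref{e-tail} and \eqref{e-int}, the cells of side less than $s$ contribute $\lesssim s/\theta_1+\eps$ to the force. Together with Lemma \ref{l-cont}, this gives
\[
F^{n(t)}\big(X_i^{n(t)}\big)\to F_0[\rho(t)](y(t,z))\qquad\text{for almost every }t.
\]
These forces are bounded by $B$. Passing to the limit in the second formula of \eqref{e-trap}, we find
\[
\dot y(t,z)-\dot y(0,z)=\int_0^tF_0[\rho(t')](y(t',z))\,dt'\qquad\text{for all }t.
\]
Since $\ddot y=E(t,y)$, it follows that, for almost every $t$, we have $F_0[\rho(t)]=E(t,\cdot)$ almost everywhere in $\{\rho(t)>0\}$. This contradicts Lemma \ref{l-jump}. \qed

\subsection{Proof of Theorem \ref{t-nosoft}}

Here $\theta$ and $M$ are fixed, and constants may depend on them.

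\medskip\noindent{\bf Step 1. The limit scheme.}
Define inductively a leapfrog flow $(x^n,v^n)(z)$ by taking $G^n=F_0[\rho^n]$, where $\rho^n$ is the image of $f_0$ under $x^n$. By Lemma \ref{l-liouville} and \eqref{e-tail}, each $\rho^n$ has a bounded, compactly supported density, and each $G^n$ is bounded. We shall prove that, for every sequence $\eps_N\to0$,
\begin{equation}\label{e-limit}
(X_1^n,V_1^n)-(x^n,v^n)(z_1)\to0\quad\text{in probability},\qquad n\le M.
\end{equation}
This suffices. Indeed, the sequence $\eps_N=N^{-1/20}$ satisfies \eqref{e-cond} for $N$ large. Theorem \ref{t-main} and \eqref{e-limit} then show that the limit flow has error at most $\Gamma(\theta^4+\tau^2)$ for $f_0$-almost every $z$. Applying \eqref{e-limit} to the given sequence concludes the proof.

\medskip\noindent{\bf Step 2. Short-range forces.}
We use the standard properties of relative entropy, as in \cite{JW}. Let $Z_i^n=(X_i^n,V_i^{n-1/2})$. The scheme is a composition of shears in $\R^{6N}$, so the density of $(Z_i^n)_{i\le N}$ is at most $\|f_0\|_\infty^N$. Let $g$ be the probability density on $\R^6$ proportional to $(1+|z|)^{-7}$, and let $NH_n$ be the entropy of the law of $(Z_i^n)_{i\le N}$ relative to $g^{\otimes N}$. Then
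\begin{equation}\label{e-entropy}
H_n\le C+7\,\E\log(1+|Z_1^n|).
\end{equation}
For $J\subset\{2,\dots,N\}$ and $r\le1$, set
\[
S^n_{r,J}=\frac1N\sum_{j\in J}\frac{\mathbf 1\{|X_1^n-X_j^n|\le r\}}{|X_1^n-X_j^n|^2},
\]
and write $S_r^n$ when $J=\{2,\dots,N\}$.

Let $|J|\le N/2$. By exchangeability, the terms in the chain rule for $NH_n$ are non-decreasing. The mean entropy, relative to $g$, of the law of $Z_1^n$ given $(Z_j^n)_{j\in J}$ is thus at most $2H_n$. The spatial marginal of $g$ is bounded, so the integral of $S^n_{r,J}$ against $g$ in the variable $Z_1^n$ is at most $Cr$. The entropy inequality $\int\phi\,dP\le H(P|g)+\log\int e^\phi g$ then gives $\E\log(1+S^n_{r,J}/r)\le2H_n+C$. Splitting $\{2,\dots,N\}$ into two such sets,
\begin{equation}\label{e-short}
\E\log(1+S_r^n/r)\le4H_n+C.
\end{equation}

By \eqref{e-tail}, $|F^n(X_1^n)|\lesssim1+S_1^n$. Using \eqref{e-entropy} and \eqref{e-short} in turn, we see by induction that $H_0,\dots,H_M$ are bounded uniformly in $N$. Hence, for every $a>0$,
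\begin{equation}\label{e-small}
\sup_N\mathbb P(S_r^n>a)\le\frac{C}{\log(1+a/r)}\to0\qquad\text{as }r\to0.
\end{equation}

\medskip\noindent{\bf Step 3. Induction.}
Suppose that $Z_1^n-(x^n,v^{n-1/2})(z_1)\to0$ in probability, which is trivially true for $n=0$. By exchangeability and the law of large numbers, $\rho_N^n\rightharpoonup\rho^n$ in probability. Almost surely, $x^n(z_1)\notin\mathcal S(\rho^n)$. Lemma \ref{l-cont}, applied along almost surely convergent subsequences, gives for each fixed $s$
\[
F^s_{\eps_N}[\rho_N^n](X_1^n)-F^s_0[\rho^n](x^n(z_1))\to0\quad\text{in probability}.
\]
By \eqref{e-tail}, the smaller cells contribute at most $CS^n_{3s/\theta}$ to the particle force and at most $Cs$ to the limit force. Letting $s\to0$ and using \eqref{e-small}, we obtain $F^n(X_1^n)-G^n(x^n(z_1))\to0$ in probability. This yields \eqref{e-limit} at step $n$, as well as the induction hypothesis at step $n+1$. \qed

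\end{document}
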